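# On the classification of effective space-times built from sheared free-surface flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A current passing over a bottom obstacle acts on surface waves as a curved space-time. Bossard *et al.* sorted such flows into four transcritical and six subcritical regimes, according to where waves can be blocked and where they can carry negative energy. They took the velocity to be uniform over the depth. Here we allow an arbitrary unidirectional profile and keep finite depth and surface tension in full. For every profile, negative-energy waves appear at a single threshold, and one integral decides whether it precedes the horizon. If the largest and smallest upstream speeds are in a ratio of at most 5/4, we prove that blocking also has a single threshold, so that only the ten regimes occur. Without a restriction of this kind the classification fails. For Couette, Poiseuille and similar profiles with a nearly stagnant bottom, blocking in deep enough water can be present upstream, vanish over the obstacle, and return. Other profiles repeat this any number of times, so no finite list covers all sheared flows. We also show that shear always raises the surface gravity of the horizon, and we give the sharp upper bound.

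## 1. Introduction

Waves in a moving medium can behave like fields near a black hole [1], and surface waves in an open channel are among the simplest examples [2]. Their dispersion brings in two thresholds. Above the minimum group velocity, the current can block a wave packet. Above the minimum phase velocity, it supports the negative-energy waves on which the Hawking effect relies [3].

Bossard *et al.* [4] combined these thresholds with the hydraulics of the obstacle and obtained a classification into ten regimes. It rests on a plug flow, whose speed is independent of height. Real channel flows are sheared, and the appendix of [4] leaves open whether the mean speed or the surface speed then sets the thresholds.

The closest later work is that of Biondi, Robertson and Rousseaux [5]. They derive the metric and the surface gravity for constant vorticity, without dispersion. Blocking and negative energy had been studied on a linear profile by Maïssa, Rousseaux and Stepanyants [6].

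For general profiles, the hydraulic theory goes back to Burns [7] and to Garrett and Gerdes [8]. The zero-frequency problem and its critical Bond number are familiar from the theory of steady waves [9,10]. The phase velocity is known to have at most one critical point for monotone profiles [11] and for constant vorticity [12]. We borrow the variational viewpoint of this literature.

These works do not follow the *group* velocity along a flow whose profile is being reshaped by an obstacle. That is what a classification requires, and it is the main contribution here (Results 3 and 4). Apart from the shear, our model is that of [4]: an inviscid hydrostatic background, with linear waves described by the local dispersion relation.

Section 2 sets up this model, and Section 3 treats the hydraulic regimes. Section 4 establishes the two thresholds and classifies the flows. Section 5 presents regimes that plug flows do not have, and Section 6 concludes. The longer proofs are in the Appendix.

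## 2. Analogue Gravity on a sheared current

### 2.1. The background flow

We label the streamlines by $\psi\in[0,q]$, where $q$ is the flow rate per unit width. Far upstream the depth is $h_{\rm up}$ and the speed is $U(\psi)$. We assume only that $U$ is measurable and bounded, with $\inf U>0$.

Let $H(x)$ be the elevation of the surface. Bernoulli's law on each streamline gives

$$u=\sqrt{U(\psi)^2+\lambda},\qquad \lambda=2g\,(h_{\rm up}-H). \tag{1}$$

The single number $\lambda$ therefore fixes the whole water column, which we call a *station*. The height $z$ above the local bottom obeys $dz=d\psi/u$. We put

$$I_n(\lambda)=\int_0^q u^{-n}\,d\psi,\qquad R(\lambda)=\frac{\sup u}{\inf u}.$$

The depth is $h=I_1$. The speed ratio $R$ does not increase with $\lambda$.

### 2.2. Dispersive waves and their energy

Consider a wave $e^{i(kx-\omega t)}$ with $k>0$, which displaces the streamlines vertically by $\xi(z)$. Write

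$$s=-\omega/k,\qquad a=u+s,\qquad K=k^2,\qquad \sigma=\gamma/\rho=g\,l_c^2,$$

where $\gamma$ is the surface tension, $\rho$ the density and $l_c$ the capillary length. Rayleigh's equation and its boundary conditions read

$$(a^2\xi_z)_z=Ka^2\xi,\qquad \xi(0)=0,\qquad a^2\xi_z=(g+\sigma K)\,\xi\ \text{ at } z=h .$$

We study the counter-propagating branch $s>-\inf u$, whose waves have no critical layer. Its dispersion relation is

$$Q(s,K;\lambda)=g+\sigma K, \tag{2}$$

$$Q=\min\int_0^h a^2(\xi_z^2+K\xi^2)\,dz=\min\int_0^q a^2\Big(u\,\xi_\psi^2+\frac Ku\,\xi^2\Big)d\psi . \tag{3}$$

The minimum is taken with $\xi=0$ at the bottom and $\xi=1$ at the surface. The function $Q$ is smooth in its arguments and has three properties.

- **(P1)** It increases strictly with $s$. It lies between $(\inf a)^2k\coth kh$ and $(\sup a)^2k\coth kh$. Moreover $Q(0,0;\lambda)=1/I_3$.
- **(P2)** It is strictly concave in $K$. Indeed it is a minimum of affine functions of $K$, and different values of $K$ have different minimisers.
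- **(P3)** At $s=0$ it increases strictly with $\lambda$, because the weights in the second form of (3) are then $u^3$ and $Ku$.

By (P1), equation (2) has at most one root $s(k)$. There is a positive root exactly when $Q(0,K;\lambda)<g+\sigma K$.

The averaged Lagrangian of the wave is a positive multiple of $Q-g-\sigma K$. Its energy is therefore proportional to $s\,\partial_sQ$ [14], and is negative exactly when $s<0$.

## 3. Classification of dispersionless hydraulic regimes

Setting $K=0$ in (2) gives Burns's equation for the long-wave speed $c=-s$:

$$g\int_0^q\frac{d\psi}{u\,(u-c)^2}=1. \tag{4}$$

A station is subcritical when $gI_3>1$, and we assume this upstream. Since $I_3$ decreases to zero, there is a unique $\lambda_c>0$ with $gI_3(\lambda_c)=1$. This station is the horizon.

The bottom elevation is $b=H-h$, so that $b=\hat b(\lambda)$ with

$$\hat b=h_{\rm up}-\frac{\lambda}{2g}-I_1,\qquad \hat b'=\frac{gI_3-1}{2g},\qquad \hat b''=-\frac34 I_5 . \tag{5}$$

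Thus $\hat b$ rises from zero to its maximum $b_c=\hat b(\lambda_c)$. Take a smooth obstacle with a single crest of height $b_{\max}$, at which $b_{xx}<0$. As in [8], two regimes are possible.

- If $b_{\max}<b_c$, the flow is subcritical. The parameter $\lambda$ increases up to the crest and then retraces its values.
- If $b_{\max}=b_c$, there is a transcritical flow, along which $\lambda$ increases through $\lambda_c$.

The relation $b_{\max}=b_c$ is the sheared form of Long's law [13]. To compare it with the plug law, note that $v\mapsto v/\sqrt{1+\lambda v^2}$ is strictly concave for $\lambda>0$, and that $v=1/U$ has mean $h_{\rm up}/q$ over $\psi$. By Jensen's inequality, $I_1(\lambda)$ is at most its value for the plug flow with the same $q$ and $h_{\rm up}$. Hence $\hat b$ is at least its plug value.

The surface gravity is $\kappa=|dc/dx|$ at the horizon. There, (4) gives $dc/d\lambda=3I_5/(4I_4)$, and (5) gives $\lambda_x^2=4|b_{xx}|/(3I_5)$. Using $gI_3=1$, we obtain the formula below.

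**Result 1.** *If $Fr=q/\sqrt{gh_{\rm up}^3}<1$, then*

$$\frac{b_c}{h_{\rm up}}\ge 1+\frac12Fr^2-\frac32Fr^{2/3}.$$

*For every profile, with $I_n$ and $R$ evaluated at the horizon,*

$$\kappa=\frac{\sqrt{3g|b_{xx}|}}{2}\,\frac{\sqrt{I_3I_5}}{I_4},\qquad 1\le\frac{\sqrt{I_3I_5}}{I_4}\le\frac{R+1}{2\sqrt R}. \tag{6}$$

*Both lower bounds are attained only by plug flows. The upper bound is sharp.*

To see the bounds in (6), observe that $I_3I_5/I_4^2$ is the product of the means of $u$ and $1/u$ under the weight $u^{-4}d\psi$. The Cauchy–Schwarz and Kantorovich inequalities then apply. The latter is an equality for two layers of equal weight.

For constant vorticity, [5] found that the enhancement of $\kappa$ lies between $1$ and $2/\sqrt3$. Result 1 shows that the lower limit holds for all profiles, whereas the upper one does not.

## 4. Dispersive classification of sheared flows

Let $c_g=d\omega/dk$. We assign one of four letters to each station.

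- **N**: subcritical, with negative-energy waves.
- **B**: subcritical and not N, but some wave with $s>0$ has $c_g\ge0$. Long waves have $c_g<0$, so blocking is possible.
- **A**: any other subcritical station.
- **S**: supercritical.

The *word* of a flow lists the letters met as $\lambda$ increases from zero.

### 4.1. Dispersion and critical velocities

#### The threshold for negative energy

Define

$$\Phi(\lambda)=\max_{K\ge0}\,\big[Q(0,K;\lambda)-g-\sigma K\big].$$

The maximum exists by (P1). The function $\Phi$ is continuous, and strictly increasing by (P3).

A subcritical station is N exactly when $\Phi>0$. Indeed, a root $s<0$ of (2) gives $\Phi>0$ by (P1). Conversely, suppose $\Phi>0$ and take $s<0$ small. Then $Q-g-\sigma K$ is negative at $K=0$ and positive at some $K>0$, so (2) has a solution.

At the horizon the bracket in $\Phi$ vanishes at $K=0$. Its slope there is $\beta-\sigma$, where

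$$\beta=\int_0^q u\,\xi_0^2\,d\psi,\qquad \xi_0(\psi)=g\int_0^\psi u^{-3}\,d\psi'\qquad(\lambda=\lambda_c). \tag{7}$$

By (P2), $\Phi(\lambda_c)=0$ if $\beta\le\sigma$, and $\Phi(\lambda_c)>0$ if $\beta>\sigma$. This gives the first threshold.

**Result 2.** *For every profile, the following hold.*

1. *If $\beta\le\sigma$, no subcritical station carries negative-energy waves.*
2. *If $\beta>\sigma$ and $\Phi(0)>0$, all subcritical stations are N.*
3. *If $\beta>\sigma$ and $\Phi(0)\le0$, then $\Phi$ has a unique zero $\lambda_\varphi<\lambda_c$, and the N stations are those with $\lambda_\varphi<\lambda<\lambda_c$. If $\lambda_\varphi>0$, an interval of B stations immediately precedes them.*

For the last statement, let $w=ks=-\omega$. At $\lambda_\varphi$, the function $w$ is positive for small $k$ and first returns to zero at some $k_0>0$. Hence $c_g=-dw/dk>0$ somewhere in $(0,k_0)$, and this persists for nearby $\lambda$.

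For a plug flow, $\beta=gh^2/3$, and we recover the condition $h\le\sqrt3\,l_c$ of [4].

We can also say which speed controls this threshold. Let $[\,\cdot\,]_k$ denote the depth average with weight $\cosh 2kz$, the weight known from weak-shear theory [15]. Then, for any shear,

$$\frac1{[u^{-2}]_k}\le\frac{Q(0,K;\lambda)}{k\coth kh}\le[u^2]_k . \tag{8}$$

The upper bound uses the test function $\sinh kz/\sinh kh$. The lower bound is the Cauchy–Schwarz inequality applied to $\cosh kh=\int_0^h(\xi\cosh kz)_z\,dz$.

Let $v_\varphi(k,h)$ be the phase velocity in still water. A subcritical station is N if $[u^{-2}]_k^{-1/2}>v_\varphi$ for some $k$. It is not N if $[u^2]_k^{1/2}\le v_\varphi$ for all $k$. In deep water, at the slowest wavenumber $k=1/l_c$, the weight decays over $l_c/2\approx1.4$ mm. Within this model, the relevant speed for those waves is thus that of the top few millimetres.

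#### The threshold for blocking

Take a wave with $s>0$. The two terms of (3), divided by $Q$, define a probability measure on two copies of the water column. We label the copies by $\varepsilon=0$ (the $\xi_z^2$ term) and $\varepsilon=1$ (the $K\xi^2$ term), and denote means by $\langle\cdot\rangle$ or a bar. Put

$$r=\frac sa,\qquad \tau=\frac{\sigma K}{g+\sigma K},\qquad \Theta=\bar\varepsilon-\bar r-\tau .$$

Since $a=u+w/k$, we have

$$\frac{\partial\log Q}{\partial\log k}\Big|_w=2(\bar\varepsilon-\bar r),\qquad \frac{\partial\log Q}{\partial\log w}\Big|_k=2\bar r .$$

Differentiating (2) therefore gives

$$c_g=\frac{s\,\Theta}{\bar r}. \tag{9}$$

We use two facts about $\Theta$.

First, *a wave with $s>0$ and $\Theta\ge0$ can exist only at a subcritical station.* For such a wave $\bar\varepsilon>\tau$, which means $\partial_KQ>\sigma$. Then (P1) and (P2) give

$$1/I_3=Q(0,0)<Q(s,0)\le Q(s,K)-K\,\partial_KQ<g .$$

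Second, let the wavenumber vary from station to station according to

$$\frac{d\log k}{d\lambda}=\Big\langle\frac1{2u^2}\Big\rangle, \tag{10}$$

with $s$ determined by (2). This is an auxiliary path, not a ray. Appendix A.2 proves that along it

$$R\le\frac54,\quad s>0,\quad \Theta=0\qquad\Longrightarrow\qquad \frac{d\Theta}{d\lambda}>0. \tag{11}$$

Now suppose that $\lambda_1$ is a B station with $R(\lambda_1)\le5/4$. Start (10) from a wave with $\Theta\ge0$. Because $R$ does not increase, (11) keeps $\Theta$ positive for as long as $s>0$. The right-hand side of (10) is bounded, so $k$ stays away from $0$ and $\infty$.

By the first fact, $s$ cannot remain positive up to and including $\lambda_c$. It must reach zero at some $\lambda_2\le\lambda_c$, with $K>0$. If $\lambda_2<\lambda_c$, then $\Phi(\lambda_c)>\Phi(\lambda_2)\ge0$. If $\lambda_2=\lambda_c$, strict concavity gives $\Phi(\lambda_c)>0$. In both cases $\beta>\sigma$ and $\lambda_2\ge\lambda_\varphi$. We have proved the following.

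**Result 3.** *If a B station $\lambda_1$ has $R(\lambda_1)\le5/4$, then $\beta>\sigma$ and every station in $[\lambda_1,\lambda_\varphi]$ is B. Consequently, for every upstream profile with $\sup U\le\frac54\inf U$:*

- *if $\beta\le\sigma$, all subcritical stations are A;*
- *if $\beta>\sigma$, the letters occur in the order A, B, N, S. Initial letters may be missing, but none is skipped or repeated.*

No smoothness or monotonicity of the profile is required. The case $R=1$ supplies a proof of the ordering that [4] obtains from plotted curves. For larger ratios, the first sentence of Result 3 still confines any loss of blocking to the stations where $R>5/4$.

### 4.2. Classification of transcritical flows

For $\sup U\le\frac54\inf U$, Result 3 leaves four words. We keep the numerals of [4].

| Area | Condition | Word |
|---|---|---|
| I | $\beta\le\sigma$ | AS |
| II | $\beta>\sigma$, upstream A | ABNS |
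| III | upstream B | BNS |
| IV | upstream N | NS |

A white-fountain flow has the same words read backwards.

Area I is the closest to the astrophysical situation, since negative-energy waves exist only behind the horizon. For profiles that increase towards the surface, shear makes this area harder to reach. In that case $\xi_0$ in (7) is concave, so $\xi_0\ge\psi/q$. The inequalities of Chebyshev and Jensen, with $gI_3=1$, give

$$\beta\ge\frac13\int_0^q u\,d\psi\ge\frac13\,g^{1/3}q^{4/3}.$$

Area I therefore requires $q\le27^{1/4}g^{1/2}l_c^{3/2}$, which is the plug value found in [4].

### 4.3. Classification of subcritical flows

Under the same hypothesis, only the word A occurs if $\beta\le\sigma$. Otherwise let $\lambda_g$ be the boundary between A and B, and put $b_g=\hat b(\lambda_g)$ and $b_\varphi=\hat b(\lambda_\varphi)$ when these thresholds exist. Since $\hat b$ increases on $[0,\lambda_c]$, there are six cases, apart from their boundaries.

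| Area | Upstream | Obstacle ($b_{\max}<b_c$) | Word up to the crest |
|---|---|---|---|
| I′ | A | $b_{\max}<b_g$ | A |
| V | A | $b_g<b_{\max}<b_\varphi$ | AB |
| II′ | A | $b_{\max}>b_\varphi$ | ABN |
| VI | B | $b_{\max}<b_\varphi$ | B |
| III′ | B | $b_{\max}>b_\varphi$ | BN |
| IV′ | N | any | N |

In summary, moderate shear moves the boundaries of the ten areas and creates no new one. For arbitrary shear, Result 2 still decides whether negative-energy waves are absent, confined to one interval around the crest, or present everywhere.

## 5. Regimes without a plug-flow counterpart

By (1), a slow layer thins quickly as $\lambda$ increases, while fast fluid barely accelerates. A slow bottom layer thus brings the bed closer to the surface at almost constant surface speed. This can raise the minimum group velocity and release a blocked wave. A slow layer at the surface has the opposite effect. Appendix A.3 turns these observations into a proof of the following statement.

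**Result 4.**

*(a) Let $f$ be continuous on $[0,1]$, with $f(0)=0$, $f(1)=1$, $0<f\le1$ on $(0,1]$, and $\int_0^1f^{-2}=\infty$. For every sufficiently large depth $h$ and every sufficiently small $\delta>0$ (depending on $h$), there is an open interval of speeds $V$ for which the upstream profile*

$$u(z)=V\,\frac{f(z/h)+\delta}{1+\delta}$$

*has a transcritical word containing B, A, B, N, S in this order.*

*(b) For every $n$, there is a smooth positive profile, as close as we wish to a plug flow in $L^1$, along which blocking disappears and reappears at least $n$ times.*

The integral condition in (a) holds whenever $f$ is Lipschitz. It covers the Couette profile $f(y)=y$ and the Poiseuille profile $f(y)=2y-y^2$. New regimes therefore occur even at constant vorticity.

Lowering the crest to one of the A stations gives a subcritical flow that can block waves far upstream but blocks none at the top of the obstacle. This reverses the behaviour of Area V.

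Part (b) shows that the classification of all sheared flows needs infinitely many words. It also shows that the pointwise bound in Result 3 cannot be replaced by closeness to a plug flow in the mean.

## 6. Conclusion

The two thresholds behind the classification of [4] respond differently to shear. The threshold for negative energy is unique for every profile. The threshold for blocking is unique when the speeds over the depth are within a ratio of 5/4, and the ten regimes are then exhaustive. Nearly stagnant layers can split it into arbitrarily many.

The constant 5/4 is sufficient, and we do not claim that it is optimal. Result 4 is an existence statement, and in deep water its range of speeds may be very narrow. Like [4], we have left out viscosity and non-hydrostatic corrections to the background. We have also left out waves with a critical layer and the stability of the profile itself.

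## Appendix

### A.1. A variation identity

We first put the standard second variation of a Dirichlet minimum in a convenient form.

Let $Q=\min\int(W_0\xi'^2+W_1\xi^2)$ on a fixed interval, with the boundary values of (3). The positive weights depend smoothly on a parameter, and $D$ denotes the derivative with respect to it. Use the probability measure of Section 4.1, write $\operatorname{sd}$ for the standard deviation, and set $X=D\log W_\varepsilon$. Then there is a function $\Sigma$ such that, for every bounded function $Y$ depending smoothly on the parameter,

$$D\log Q=\langle X\rangle,\qquad D\langle Y\rangle=\langle DY\rangle+\operatorname{Cov}(Y,\Sigma),\qquad \operatorname{sd}\Sigma=\operatorname{sd}X. \tag{12}$$

To prove this, note that the minimiser has $\xi,\xi'>0$ in the interior. Let $\zeta=D\xi'/\xi'$ on the copy $\varepsilon=0$, and $\zeta=D\xi/\xi$ on the copy $\varepsilon=1$.

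Stationarity says that $\int(W_0\xi'y'+W_1\xi y)=0$ for every $y$ vanishing at both ends. Taking $y=D\xi$ gives $\langle\zeta\rangle=0$. Differentiating at fixed $y$, and then taking $y=D\xi$, gives $\langle(X+\zeta)\zeta\rangle=0$.

It follows that $D\log Q=\langle X+2\zeta\rangle=\langle X\rangle$. The logarithmic derivative of the probability density is $\Sigma=X-\langle X\rangle+2\zeta$. Finally,

$$\langle\Sigma^2\rangle=\operatorname{Var}X+4\langle(X+\zeta)\zeta\rangle=\operatorname{Var}X,$$

which proves (12).

As a first application, replace $a$ by $a^\theta$ in the first form of (3), with $0\le\theta\le1$. Then $X=2\log a$, so $\operatorname{sd}X\le\log(\sup a/\inf a)$. Also $\operatorname{sd}\varepsilon\le1/2$. At $\theta=0$ we have $\bar\varepsilon=\frac12(1-2kh/\sinh2kh)<\frac12$. Integrating (12) in $\theta$ gives

$$\bar\varepsilon<\frac12\Big(1+\log\frac{\sup a}{\inf a}\Big). \tag{13}$$

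In particular, $\bar\varepsilon<0.612$ when $\sup a/\inf a\le5/4$.

### A.2. Proof of (11)

**The derivative of $\Theta$.** Let $D=d/d\log k$ along the path (10), taken at fixed $\psi$. Then

$$D\log u=p=\frac{u_0^2}{u^2},\qquad u_0^{-2}=\langle u^{-2}\rangle .$$

Write $p=1+\eta$, so that $\langle\eta\rangle=0$, and define the number $d$ by $D\log s=1-d$.

In the second form of (3), $\log W_\varepsilon=2\log a+(1-2\varepsilon)\log u+2\varepsilon\log k$. Hence

$$X=3-2d\,r+\eta\,(3-2r-2\varepsilon), \tag{14}$$

$$Dr=-r(1-r)(d+\eta),\qquad D\tau=2\tau(1-\tau).$$

The dispersion relation imposes $\langle X\rangle=2\tau$, that is,

$$d\,\bar r=\frac32-\tau-\langle\eta\,(r+\varepsilon)\rangle . \tag{15}$$

Apply (12) with $Y=\varepsilon-r$. By (14), $r(d+\eta)=\frac32+\eta(\frac32-\varepsilon)-\frac12X$. We obtain the exact formula

$$D\Theta=(1-\bar r)\Big(\frac32-\tau\Big)-2\tau(1-\tau)+\Big\langle\eta(1-r)\Big(\frac32-\varepsilon\Big)\Big\rangle+\frac12\operatorname{Cov}(r,X)+\operatorname{Cov}(Y,\Sigma). \tag{16}$$

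**Elementary bounds.** Assume $R\le5/4$. Since $|\partial r/\partial\log u|\le1/4$, the range of $r$ has length at most $\frac14\log\frac54<0.056$. Therefore

$$\operatorname{sd}r\le0.028,\qquad \operatorname{sd}(\varepsilon\pm r)\le0.528 .$$

The function $p$ has mean one and takes values in an interval $[p_-,R^2p_-]$. Thus

$$\langle\eta^2\rangle\le(R^2p_--1)(1-p_-)\le\frac{(R^2-1)^2}{4R^2}\le0.225^2 .$$

Splitting $1-r=(1-\bar r)-(r-\bar r)$, we find

$$\Big\langle\eta(1-r)\Big(\frac32-\varepsilon\Big)\Big\rangle\ge-0.1125\,(1-\bar r)-0.00945 . \tag{17}$$

Equation (15) gives $1.38-\tau\le d\,\bar r\le1.62$.

**The size of $X$.** Let $r_0=s/(u_0+s)$. Because $r$ is a concave function of $p$, we have $\bar r\le r_0$. Because $R\le5/4$, we have $r_0\le\frac54\bar r$. Directly from the definitions,

$$r-r_0=\eta\,r_0(1-r)\,\frac{u}{u+u_0}.$$

Substituting in (14) gives

$$X-(3-2d\,r_0)=\eta\,\big[1-2\varepsilon+(1-r)(2-E)\big],\qquad E=d\,r_0\,\frac{2u}{u+u_0}.$$

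The fraction $2u/(u+u_0)$ lies in $[8/9,10/9]$. Hence $\frac89(1.38-\tau)\le E\le2.25$, and so $|2-E|\le0.774+0.889\,\tau$. It follows that

$$\operatorname{sd}X\le0.225\,(1.774+0.889\,\tau).$$

By (12), the last two terms of (16) sum to at least

$$-(0.014+0.528)\operatorname{sd}X\ge-0.2164-0.1085\,\tau . \tag{18}$$

**The final estimate.** When $\Theta=0$, inequality (13) gives $1-\bar r=1-\bar\varepsilon+\tau>0.388+\tau$. Inserting (17) and (18) into (16),

$$\begin{aligned}D\Theta&>(0.388+\tau)(1.3875-\tau)-2\tau(1-\tau)-0.22585-0.1085\,\tau\\&=\tau^2-1.109\,\tau+0.3125\\&>(\tau-0.5545)^2+0.005>0 .\end{aligned}$$

Since $k$ increases with $\lambda$ along (10), this proves (11).

### A.3. Proof of Result 4

Let $v_g(k)$ be the group velocity in deep still water. Denote its minimum by $U_c$, and the minimum deep-water phase velocity by $U_\gamma=(4g\sigma)^{1/4}$. It is known that $U_c<U_\gamma$ [3]. Fix

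$$0<V_1<U_c<V_2<V_3<U_\gamma,\qquad J=[V_1,V_2].$$

We consider upstream profiles $Vf(z/h)$ with $V\in J$ and $0\le f\le1$. For $s>0$, formula (3) at $\lambda=0$ makes sense even if $f$ vanishes.

**Step 1: only a compact range of wavenumbers matters.** For any column with $0\le u\le V_3$, property (P1) gives

$$v_\varphi(k,h)-V_3\le s\le v_\varphi(k,h).$$

For large $h$, we therefore have $s\ge s_0>0$ for all $k$, and the station is subcritical and not N.

Outside a compact interval $\mathcal K\subset(0,\infty)$ independent of $h$, we even have $s\ge4V_3$. There $\bar r\ge0.8$, while $\bar\varepsilon<0.612$ by (13), so $c_g<0$.

Put $\Gamma(V,\lambda)=\max_{k\in\mathcal K}c_g$. For small $\lambda\ge0$, the station is A if $\Gamma<0$ and B if $\Gamma\ge0$.

**Step 2: $\Gamma(V,0)$ changes sign on $J$.** Let $f$ be the shape in part (a), or $f\equiv1$. Let $a_\pm$ be the extremes of $a$ in a top layer of thickness $L$. Then

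$$a_-^2\,k\tanh kL\le Q\le a_+^2\,k\coth kL .$$

The lower bound drops the rest of the integral in (3). The upper bound uses a test function that vanishes below the layer.

Letting $h\to\infty$ and then $L\to\infty$ shows that $Q\to(V+s)^2k$ locally uniformly. By (12), the second derivatives of $\log Q$ in $\log k$ and in $\log s$ are uniformly bounded. The first derivatives therefore converge as well.

Hence $c_g\to V-v_g(k)$ uniformly on $J\times\mathcal K$. We take $\mathcal K$ to contain the minimiser of $v_g$. For large $h$, it follows that

$$\Gamma(V_1,0)<0<\Gamma(V_2,0). \tag{19}$$

**Step 3: the derivative along the flow.** At fixed $k$, we have $\partial_\lambda w=-k\,\partial_\lambda Q/\partial_sQ$, with $\partial_sQ=2Q\bar r/s$. Compute $\partial_\lambda Q$ from the second form of (3), using $\partial_\lambda u=1/(2u)$. With $P=a^2\xi_z$, this gives

$$\partial_\lambda c_g=\int_0^h\frac{\partial_kG\big(u(z),z,k\big)}{u(z)^2}\,dz, \tag{20}$$

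$$G(u,z,k)=\frac{w}{4Q\bar r}\Big[\frac{3u+s}{a^3}\,P(z)^2+K(u-s)\,a\,\xi(z)^2\Big].$$

Here $\partial_k$ is taken along the dispersion curve, and $a=u+s$ refers to the first argument of $G$.

The pair $(\xi,P)$ solves $\xi_z=P/a^2$ and $P_z=Ka^2\xi$, with $a\ge s_0$. Thus $c_g$ and $\partial_kG$ depend continuously on their arguments. They also depend continuously on the profile, in the $L^1$ norm, within the class $0\le u\le V_3$.

**Step 4: the sign at the bottom.** We claim that, for $h$ large,

$$\partial_kG(0,0,k)<0\qquad\text{whenever } k\in\mathcal K \text{ and } c_g=0. \tag{21}$$

Let $\chi$ be the surface value of the solution that starts from $(\xi,P)=(0,1)$. Then $G(0,0,k)=k^2/(4wQ\bar r\chi^2)$.

Where $c_g=0$, the derivative along the curve equals the derivative at fixed $w$. Let $D$ be the latter, taken with respect to $\log k$. Then

$$D\log G=2-2\tau-D\log\bar r-2\,D\log\chi .$$

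Put $r_*=s_0/(s_0+V_3)$, so that $r_*\le r\le1$ and $\inf a/\sup a\ge r_*$. Here $X=2(\varepsilon-r)$ and $Dr=-r(1-r)$. Identity (12) then gives $|D\log\bar r|\le1+1/r_*$.

Iterating the differential system gives the positive series

$$\chi=\sum_{n\ge0}K^n\int_{0<z_0<\dots<z_{2n}<h}\frac{a(z_1)^2a(z_3)^2\cdots a(z_{2n-1})^2}{a(z_0)^2a(z_2)^2\cdots a(z_{2n})^2}\,dz_0\cdots dz_{2n}.$$

Since $D\log a=-r$, the logarithmic derivative of the $n$th term is at least $2n+2(n+1)r_*-2n\ge2nr_*$. Hence $D\log\chi\ge2r_*\bar n$, where $\bar n$ is the mean of $n$ weighted by the terms of the series.

Each fixed term grows at most polynomially with $h$. The sum, however, is at least $(\sup a)^{-2}\sinh(r_*kh)/(r_*k)$. Therefore $\bar n\to\infty$ as $h\to\infty$, uniformly on $\mathcal K$, and (21) follows.

**Step 5: the sign at the surface.** For a plug flow of speed $V$, we have $\xi=1$ and $P=Q$ at the surface, so

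$$G(0,h,k)=\frac14\Big(1+\frac{kV}{w}\Big)\Big(\frac{k^2Q}{w}-\frac{w^3}{Q}\Big),\qquad Q=g+\sigma k^2 .$$

The last factor is positive because $Q>s^2k$. Both factors increase with $k$ at fixed $w$. Thus

$$\partial_kG(0,h,k)>0\qquad\text{whenever } c_g=0. \tag{22}$$

**Step 6: passing from $c_g$ to $\Gamma$.** Take a profile that is bounded away from zero and satisfies (19). The set

$$Z=\{V\in J:\Gamma(V,0)=0\}$$

is compact and non-empty. Suppose that $\partial_\lambda c_g$ has one strict sign at all points of $Z\times\mathcal K$ where $c_g=0$. Then $\Gamma(V,\lambda)$ has that sign for all $V\in Z$ and all small $\lambda>0$. Indeed, $c_g$ is strictly monotone in $\lambda$ near these points, and it is bounded above by a negative constant elsewhere.

**Proof of part (a).** Fix $h$ large and let $\delta\to0$. Because $\int f^{-2}=\infty$, the normalised measure $u^{-2}dz$ concentrates at $z=0$, where $u\to0$.

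By (20), (21) and compactness, for small $\delta$ we have $\partial_\lambda c_g<0$ at every zero of $c_g$ in $J\times\mathcal K$ at $\lambda=0$. Inequality (19) also persists. Step 6 gives $\lambda_1>0$ such that $\Gamma(V,\lambda_1)<0$ on $Z$.

For $V$ slightly larger than $\max Z$, we then have $\Gamma(V,0)>0$ and $\Gamma(V,\lambda_1)<0$. The upstream station is B and the station $\lambda_1$ is A.

Finally, consider the station $\lambda=U_\gamma^2$. There $Q(0,K)>U_\gamma^2k$, which equals $g+\sigma K$ at $k=1/l_c$. Moreover $gI_3\ge gq/(2U_\gamma^2)^{3/2}>1$ for large $h$, because $q$ grows in proportion to $h$. This station is therefore N. By Result 2, a further interval of B stations lies between $\lambda_1$ and the N stations. This proves (a).

**Proof of part (b).** Start from a deep plug flow. By compactness, (19), (21) and (22) hold for all profiles in a small $L^1$ neighbourhood of it. We stay in this neighbourhood throughout.

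Suppose we have a profile bounded away from zero, and small numbers $\lambda_1>\dots>\lambda_m>0$, such that

$$(-1)^j\,\Gamma(V,\lambda_j)>0\qquad\text{for all } V\in Z,\quad 1\le j\le m .$$

For $m=0$ there is nothing to check. Replace $f$ by the constant $\delta$ on a layer of thickness $\delta h$. Place this layer at the bottom if $m+1$ is odd, and at the surface if $m+1$ is even.

As $\delta\to0$, the functions $\Gamma(\cdot,0)$ and $\Gamma(\cdot,\lambda_j)$ converge uniformly to their previous values. The new set $Z$ then lies in an arbitrarily small neighbourhood of the old one, and the $m$ signs persist.

Meanwhile the layer contributes $h/(V^2\delta)\to\infty$ to $\int u^{-2}dz$, and the rest of the column contributes a bounded amount. By (20), (21) and (22), $\partial_\lambda c_g$ has the sign $(-1)^{m+1}$ at the zeros of $c_g$. Step 6 supplies $\lambda_{m+1}$, smaller than the previous values, which completes the induction.

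Take $m=2n+2$ and any $V\in Z$. The stations $\lambda_{2n+2}<\dots<\lambda_2$ are then alternately B and A, beginning and ending with B. These finitely many strict signs survive a sufficiently fine smoothing of the profile. This proves (b).
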